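\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{astep}{A-step}
\newtheorem*{pstep}{P-step}
\newtheorem*{cstep}{C-step}
\newtheorem*{gex}{Gaussian Example}
\newtheorem*{pex}{Poisson Example}
\newtheorem*{oex}{Ordinal Example}

\newcommand{\prob}{\mathsf{P}}
\newcommand{\bel}{\mathsf{bel}}
\newcommand{\pl}{\mathsf{pl}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the validity theorem\\ for inferential models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
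\maketitle

\begin{abstract}
Inferential models (IMs) quantify uncertainty about a parameter without a prior.
They rest on a validity theorem of Martin and Liu: if the auxiliary variable is
predicted by a suitably weighted nested random closed set, then true assertions
are rarely judged implausible. Existing proofs go through quantile sets or the
probability integral transform. This paper gives a proof that uses neither. A
nested random closed set meets a given compact set exactly when it contains one
fixed point of that set, and this reduces the theorem to a single line of
inequalities. The argument applies on every Polish auxiliary space, allows ties
and discrete data, and needs only a condition on the random set that is also
necessary. On arbitrary topological spaces the published statement can fail. We
identify the spaces on which it is true and show that the same line proves it on
all of them.
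\end{abstract}

\section{Introduction}
\label{S:intro}

A numerical degree of belief is useful to a scientist only if its scale can be
trusted, that is, if strong belief in a false assertion is a rare event.
\citet{ml2013}, henceforth ML, showed how to obtain such degrees of belief
without a prior distribution. Their inferential models (IMs) write the data as a
function of the parameter and an auxiliary variable $U$, and predict $U$ by a
random set $\cS$. The main result of ML is that the output is calibrated, or
\emph{valid}. It has two parts. Their Theorem~$1'$, the corrected form of their
Theorem~1, says that a nested random closed set with a certain natural
distribution is a valid predictor of $U$. Their Theorem~2 says that a valid
predictor gives a valid IM. The second part is a pointwise comparison, and the
probabilistic work lies in the first.

ML, and later \citet[Prop.~1]{martin2014}, prove the first part by constructing
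a quantile set, the intersection of all members of the nested family with
probability at least $1-\alpha$. One must then compute the probability of this
possibly uncountable intersection and compare it with a level set of the hitting
function of $\cS$. The shortest treatments we know of,
\citet[Sec.~3.2]{liumartin2020} and \citet[Sec.~2.2]{raner2026}, prove the
second part when the data and parameter determine $U$. The calibration of the
predictor is there either assumed or taken from the probability integral
transform.

Our aim is to prove both parts without these devices. The idea is to bound the
probability of the bad event one compact subset at a time, since a nested random
closed set behaves on a compact set as though that set were a single point. The
ingredients are old. The hitting probabilities of nested random sets are known to
be maxitive, under suitable conditions \citep{miranda2004,molchanov2005}. The
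inequality we impose on $\cS$ is that of \citet{artstein1983}. For possibility
measures, the link between this inequality and calibration of level sets is due
to \citet{couso2001} and \citet{dubois2004}. None of these results is used below.
What we contribute is the direct argument, which we have not found in the
literature, and the exact range of the theorem.

Section~\ref{S:im} recalls the construction, and Section~\ref{S:validity}
contains the proof. Section~\ref{S:general} deals with auxiliary spaces that are
short of compact sets, and Section~\ref{S:discuss} compares the proof with
earlier ones.

\section{Inferential models}
\label{S:im}

\subsection{Three-step construction}

Let the data be generated as $X=a(U,\theta)$, where $\theta\in\Theta$ is unknown
and $U$ has a known distribution $\prob_U$ on a space $\UU$. Write
$\prob_{X|\theta}$ for the distribution of $X$. Given $X=x$, ML proceed in three
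steps.

\begin{astep}
For each $u\in\UU$, form $\Theta_x(u)=\{\theta: x=a(u,\theta)\}$.
\end{astep}

\begin{pstep}
Choose a random subset $\cS$ of $\UU$, the \emph{predictive random set}, with
distribution $\prob_\cS$. Its hitting function is
$\gamma(u)=\prob_\cS\{\cS\ni u\}$.
\end{pstep}

\begin{cstep}
Form $\Theta_x(\cS)=\bigcup_{u\in\cS}\Theta_x(u)$. The plausibility of an
assertion $A\subseteq\Theta$ is
\begin{equation}
\label{eq:pl}
\pl_x(A)=\prob_\cS\{\Theta_x(\cS)\cap A\neq\varnothing
          \mid \Theta_x(\cS)\neq\varnothing\},
\end{equation}
and the belief in $A$ is $\bel_x(A)=1-\pl_x(A^c)$.
\end{cstep}

If the conditioning event in \eqref{eq:pl} is null, put $\pl_x(A)=1$ for
non-empty $A$. In either case $\pl_x(A)$ is at least the unconditional
probability that $\Theta_x(\cS)$ meets $A$. Like ML, we take the events above and
the functions $\gamma$ and $x\mapsto\pl_x(A)$ to be measurable.

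\begin{defn}
The predictive random set $\cS$ is \emph{valid} if
$\prob_U\{\gamma(U)\le\alpha\}\le\alpha$ for all $\alpha\in(0,1)$. The IM is
\emph{valid} if, for all $A\subseteq\Theta$ and $\alpha\in(0,1)$,
\[ \sup_{\theta\in A}\prob_{X|\theta}\{\pl_X(A)\le\alpha\}\le\alpha. \]
\end{defn}

These are Definitions~1 and 2 of ML, who write $Q_\cS$ for $1-\gamma$. Replacing
$A$ by $A^c$ gives the equivalent form
$\sup_{\theta\notin A}\prob_{X|\theta}\{\bel_X(A)\ge1-\alpha\}\le\alpha$.

\subsection{Nested predictive random sets}

Suppose now that $\UU$ has a topology whose open sets are measurable. A family
of sets is \emph{nested} if any two members are comparable under inclusion. We
call $\cS$ \emph{nested and closed} if it takes its values in a nested family
$\bS$ of closed sets. We call it \emph{natural} if, in addition, $\bS$ contains
$\varnothing$ and $\UU$, and
\begin{equation}
\label{eq:natural}
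\prob_\cS\{\cS\subseteq F\}=\sup_{S\in\bS:\,S\subseteq F}\prob_U(S),
\quad F\subseteq\UU.
\end{equation}
This is the hypothesis of ML's Theorem~$1'$. It makes $\gamma$ measurable,
because $\{\gamma<t\}$ is the union of the open sets $S^c$ with
$\prob_U(S)>1-t$. We need only one consequence of it. For measurable $K$, take
$F=K^c$. The right side of \eqref{eq:natural} is at most $\prob_U(K^c)$, so
\begin{equation}
\label{eq:hit}
\prob_U(K)\le\prob_\cS\{\cS\cap K\neq\varnothing\}.
\end{equation}

Finally, $\prob_U$ is \emph{inner regular} if the probability of each measurable
set is the supremum of the probabilities of its measurable compact subsets. Every
Borel probability on a Polish space is inner regular, as is its completion
\citep[Theorem~17.11]{kechris1995}. This covers all the examples in ML.

\section{Theoretical validity of IMs}
\label{S:validity}

\subsection{Intuition}

Inequality \eqref{eq:hit} says that a set of large probability is hit often.
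Validity says that a set of points, each of which is hit rarely, has small
probability. The gap between them is that a set can be hit often although each of
its points is hit rarely, as happens when $\cS=\{U\}$ and $U$ is continuous.
Nesting closes the gap, because $\cS$ then always enters a compact set through
the same point.

\begin{gex}
Let $X=\theta+\Phi^{-1}(U)$, with $U$ uniform on $(0,1)$, and let
$\cS=\{u:|u-\frac12|\le|U'-\frac12|\}$, with $U'$ a copy of $U$. This interval
meets a non-empty compact set $K$ exactly when it contains a point of $K$ nearest
to $\frac12$.
\end{gex}

\subsection{The validity theorem}

\begin{thm}
\label{thm:main}
{\rm (a)} Let $\prob_U$ be inner regular. Let $\cS$ be nested and closed, and
satisfy \eqref{eq:hit} for all measurable compact $K$, as every natural $\cS$
does. Then $\cS$ is valid.

{\rm (b)} On any auxiliary space, if $\cS$ is valid, nested or not, then the IM
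is valid.
\end{thm}

\begin{proof}
(a) Let $K$ be a non-empty measurable compact subset of $\{\gamma\le\alpha\}$.
The non-empty sets among $S\cap K$, $S\in\bS$, are nested and closed in $K$, so
by compactness some $u\in K$ lies in all of them. Thus $\cS$ contains $u$
whenever it meets $K$, and
\begin{equation}
\label{eq:line}
\prob_U(K)\le\prob_\cS\{\cS\cap K\neq\varnothing\}\le\gamma(u)\le\alpha.
\end{equation}
The supremum over $K$ gives $\prob_U\{\gamma(U)\le\alpha\}\le\alpha$.

(b) Let $\theta\in A$ and $x=a(u,\theta)$. If $\cS$ contains $u$, then
$\Theta_x(\cS)\cap A$ contains $\theta$. So $\pl_x(A)\ge\gamma(u)$, and
$\prob_{X|\theta}\{\pl_X(A)\le\alpha\}\le\prob_U\{\gamma(U)\le\alpha\}\le\alpha$.
\end{proof}

This completes the proof on Polish spaces, and the rest of the section is
commentary. Part (a) asks less of $\cS$ than ML's Theorem~$1'$, and its condition
\eqref{eq:hit} cannot be weakened. Indeed, let $c$ be the right side of
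\eqref{eq:hit}. Then $\gamma\le c$ on $K$, so validity gives
$\prob_U(K)\le\alpha$ for every $\alpha\in(c,1)$, whence $\prob_U(K)\le c$. This
is the argument of ML's Proposition~1.

Part (b) is ML's Theorem~2 without their assumption that $\Theta_x(\cS)$ is
almost surely non-empty. That this assumption is dispensable is known; see, e.g.,
\citet[Sec.~4.1]{martin2014}. The proof is in substance theirs, with one
inclusion in place of their passage to the assertion $\{\theta\}^c$ and their
identity between hitting probabilities. The inclusion also covers discrete data,
for which that identity can fail.

\begin{pex}
Let $X$ be a Poisson variable generated from a uniform $U$ by inversion, and take
$\cS$ as in the Gaussian example. A whole interval of values $u$ produces the
same $x$, and $\gamma(u)=1-|2u-1|$ is not constant on it. So $\pl_x(\{\theta\})$
cannot equal $\gamma(u)$ for all these $u$, but it is at least $\gamma(u)$, which
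is all that (b) requires.
\end{pex}

\subsection{Application: level sets}

The inequality form of the probability integral transform, which other treatments
take as an input, comes out here as a special case.

\begin{cor}
Let $h$ be a measurable real function on any auxiliary space, and let
$U'\sim\prob_U$. Then $\cS=\{u:h(u)\le h(U')\}$ is valid.
\end{cor}

\begin{proof}
Put $T=h(U')$. The half-line $(-\infty,T]$ is nested and closed, and it meets $K$
whenever $T\in K$. By Theorem~\ref{thm:main}(a), it is valid for the distribution
of $T$ on $\RR$. Its hitting function at $h(u)$ is that of $\cS$ at $u$.
\end{proof}

ML's Corollary~1 defines $\cS$ by a strict inequality, which gives the same
hitting function when $h(U')$ has no atoms.

\section{General auxiliary spaces}
\label{S:general}

\subsection{A counterexample}

ML state Theorem~$1'$ for an arbitrary topology, so it is fair to ask what inner
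regularity leaves out. Some assumption is unavoidable, as the following
adaptation of \citet[Example~1.1]{gurevich2017} shows.

\begin{oex}
Let $\UU$ be the set of countable ordinals, with closed sets $\varnothing$ and
the tails $T_v=\{u:u\ge v\}$. Let $\prob_U$ give probability 0 to countable sets
and 1 to their complements. Take $\bS$ to be all the closed sets, and $\cS=T_V$
with $V\sim\prob_U$. Both sides of \eqref{eq:natural} equal 1 if $F$ contains a
tail and 0 otherwise, so $\cS$ is natural. Yet $\gamma(u)=\prob_U\{V\le u\}=0$
for every $u$, so $\cS$ is not valid.
\end{oex}

Such a failure passes to the IM. Take $\Theta=\UU\cup\{*\}$, with $a(u,*)=u$ and
$a(u,\theta)=\theta$ for $\theta\in\UU$. For any non-empty $\cS$ we get
$\pl_x(\{*\})=\gamma(x)$, and $X=U$ when $\theta=*$.

\subsection{The exact range of the theorem}

The line \eqref{eq:line} still does the work on every space where the theorem is
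true. Only the choice of $K$ and $u$ changes.

\begin{thm}
\label{thm:range}
Let $\UU$ be any topological space whose open sets are $\prob_U$-measurable.
Every natural predictive random set on $\UU$ is valid if and only if
\begin{equation}
\label{eq:cont}
\prob_U\Bigl(\bigcap_{C\in\CC}C\Bigr)=\inf_{C\in\CC}\prob_U(C)
\quad\text{for each non-empty nested family $\CC$ of closed sets.}
\end{equation}
\end{thm}

\begin{proof}
Necessity is shown in Appendix~\ref{S:details}. For sufficiency, fix $\eps>0$ and
suppose that $B=\{\gamma\le\alpha\}$ is non-empty. Let $\CC$ consist of the
members of $\bS$ that meet $B$, and let $D$ be their intersection. If $D$ meets
$B$, take $u\in D\cap B$ and $K=B$. If not, \eqref{eq:cont} gives $C\in\CC$ with
$\prob_U(C\cap B)\le\prob_U(C\setminus D)<\eps$; take $u\in C\cap B$ and
$K=B\setminus C$. In both cases each member of $\bS$ that meets $K$ contains $u$.
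(In the second case it is not contained in $C$, so it contains $C$.) Hence
\eqref{eq:line} holds, and $\prob_U(B)\le\prob_U(K)+\eps\le\alpha+\eps$.
\end{proof}

For instance, \eqref{eq:cont} holds for every $\prob_U$ on a second countable
space, since there any intersection of closed sets is that of a countable
subfamily.

\section{Discussion}
\label{S:discuss}

The simplification lies in Theorem~\ref{thm:main}(a). Written out in full, the
earlier proof has four steps:
\begin{enumerate}
\item Construct $S_\alpha=\bigcap\{S\in\bS:\prob_U(S)\ge1-\alpha\}$.
\item Use the formula \eqref{eq:natural} to show that $\gamma<\alpha$ only
      outside $S_\alpha$.
\item Show that $\prob_U(S_\alpha)\ge1-\alpha$.
\item Pass from $\{\gamma<\alpha\}$ to $\{\gamma\le\alpha\}$ by a further limit,
      since the supremum in \eqref{eq:natural} need not be attained.
\end{enumerate}
The printed versions compress the last two steps. The third does not follow from
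countable additivity, as the ordinal example shows, and it needs its own covering
argument, based on a countable base or on inner regularity.

The proof of Theorem~\ref{thm:main}(a) has one step, the choice of the point $u$,
followed by one supremum. It constructs no quantile set, never evaluates the
probability of an uncountable intersection, and treats atoms and ties like any
other case. Its only outside inputs are the finite intersection property of
compact sets and inner regularity. It also shows what each hypothesis is for:
nesting and closedness supply the point, and the natural distribution supplies
\eqref{eq:hit}. For part (b), which was already brief, we claim no new idea.

\appendix

\section{Details from Section~\ref{S:general}}
\label{S:details}

We prove the necessity half of Theorem~\ref{thm:range}, which is not needed for
any validity claim above. The construction follows the zero--one measures used by
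\citet[Props.~2.9 and 3.4]{gurevich2017} for p-values on ordered sets.

Suppose \eqref{eq:cont} fails for $\CC$. Let $D$ be the intersection of $\CC$ and
$b=\inf_{C\in\CC}\prob_U(C)$, so that $b>\prob_U(D)$. Every sequence
$C_1,C_2,\dots$ in $\CC$ has a lower bound in $\CC$. Otherwise, by nesting, each
member of $\CC$ would contain some $C_n$, so that $D=\bigcap_nC_n$, and countable
additivity would give $\prob_U(D)\ge b$. In particular, a sequence with
$\prob_U(C_n)\to b$ has a lower bound $C_0$. Discard the members not contained in
$C_0$. Now every member has probability $b$, the intersection is still $D$, and
sequences still have lower bounds.

Call a subfamily of $\CC$ \emph{large} if, for some $C\in\CC$, it includes all
members contained in $C$. Large subfamilies are non-empty and are closed under
enlargement and countable intersection. So they and their complements form a
$\sigma$-algebra, on which giving mass 1 to the large ones defines a probability
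$\mu$. Let $\cS$ be drawn from $\mu$ with probability $b$, and equal $\UU$
otherwise.

For $F\neq\UU$, the subfamily $\{C\in\CC:C\subseteq F\}$ is either large or
empty, and $\prob_\cS\{\cS\subseteq F\}$ is $b$ or 0 accordingly. Thus $\cS$ is
natural, with $\bS=\CC\cup\{\varnothing,\UU\}$. Taking $F=\UU\setminus\{u\}$
shows that $\gamma(u)=1-b$ for all $u\notin D$. For any $\alpha$ with
$1-b<\alpha<1-\prob_U(D)$, we get
$\prob_U\{\gamma(U)\le\alpha\}\ge1-\prob_U(D)>\alpha$. So $\cS$ is not valid.
\qed

\end{document}
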